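\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bj}{\mathbf j}

\title[Singular integrals along surfaces of revolution]{Sharp conditions on the radial factor for singular integrals along surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $L^p$ estimates for non-isotropic singular integrals along surfaces of revolution whose kernels have an angular factor in $L\log L$ and a radial factor $h$ with square summable tails. In the flat case the sufficient condition $h\in L(\log L)^a$, $a>2$, is lowered to $a>1/2$ for all $1<p<\infty$, and $a=1/2$ is not sufficient. We also show that the known range $|1/p-1/2|<1/s'$ for $h\in\Delta_s$ cannot be enlarged, and that $L\log L$ cannot be replaced by $H^1$.
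\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a real $n\times n$ matrix $P$ with spectrum in the open right half-plane. Put $A_t=t^P$ and $\gamma=\operatorname{trace}P$. Let $r$ be the associated norm function of \cite{SW}. It is smooth off the origin, $r(A_tx)=tr(x)$, and $\Sigma=\{r=1\}$ is an ellipsoid. In polar coordinates $dx=t^{\gamma-1}\,d\sigma\,dt$, with a smooth measure $d\sigma$ on $\Sigma$.

Write $I_k=[2^k,2^{k+1})$. The classes $\Delta_s$ ($1\le s<\infty$) and $\mathscr L_a$ ($a>0$) of functions on $(0,\infty)$ are defined by the finiteness of
$$\|h\|_{\Delta_s}=\sup_{k\in\Z}\Big(\int_{I_k}|h|^s\,\frac{dt}t\Big)^{1/s}
\quad\text{and}\quad
\sup_{k\in\Z}\int_{I_k}|h|\log^a(2+|h|)\,\frac{dt}t,$$
respectively. We always suppose that $h\in\Delta_1$, that $\Omega\in L^1(\Sigma)$ has integral zero, and that $\Gamma:[0,\infty)\to\R^m$ is continuous with $\Gamma(0)=0$. For Schwartz functions $f$ on $\R^n\times\R^m$ let
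\begin{equation}\label{T}
Tf(x,z)=\int_0^\infty\Big(\int_\Sigma f(x-A_t\theta,z-\Gamma(t))\Omega(\theta)\,d\sigma(\theta)\Big)h(t)\,\frac{dt}t .
\end{equation}
This is the principal value integral along $(y,\Gamma(r(y)))$ with kernel $h(r(y))\Omega(y')r(y)^{-\gamma}$, where $y'=A_{1/r(y)}y$. The inner integral is $O(\min(t^c,t^{-c}))$ for some $c>0$, so that
\begin{equation}\label{cont}
|Tf(x,z)|\le C(f,x)\|\Omega\|_1\|h\|_{\Delta_1}.
\end{equation}
When $\Gamma\equiv0$ we drop the variable $z$ and call the operator $S$. Let
$$M_\Gamma g(z)=\sup_{R>0}R^{-1}\int_0^R|g(z-\Gamma(t))|\,dt .$$
Our starting point is the following result of S.~Sato \cite{S1}.

\begin{theorema}
Let $\Omega\in L\log L(\Sigma)$.
\begin{enumerate}
\item If $h\in\Delta_s$, $s>1$, and $M_\Gamma$ is bounded on $L^p$ for all $p>1$, then $T$ is bounded on $L^p$ for $|1/p-1/2|<\min(1/s',1/2)$.
\item If $h\in\mathscr L_a$, $a>2$, then $S$ is bounded on $L^p$ for $1<p<\infty$.
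\end{enumerate}
\end{theorema}

We shall obtain both parts from one estimate with a weaker hypothesis. For $v\ge0$ and $1<\rho\le\infty$ define
\begin{gather*}
M_{\Gamma,v}g(z)=\sup_k\int_{I_k}|g(z-\Gamma(t))|v(t)\,\frac{dt}t,\\
[h]_\rho=\inf\big\{(\|u\|_{\Delta_1}\|M_{\Gamma,v}\|_{\rho\to\rho})^{1/2}:\ u,v\ge0,\ |h|^2\le uv\big\},
\end{gather*}
where $\|\cdot\|_{\rho\to\rho}$ is the operator norm on $L^\rho$. Convolution with a positive measure has norm equal to its mass, so $\|v\|_{\Delta_1}\le\|M_{\Gamma,v}\|_{\rho\to\rho}$. Hence $\|h\|_{\Delta_1}\le[h]_\rho$, with equality if $\rho=\infty$ or $\Gamma\equiv0$. Finally put
$$h_l=h\chi_{\{|h|>2^l\}},\qquad D_\rho(h)=[h]_\rho+\Big(\sum_{l=0}^\infty[h_l]_\rho^2\Big)^{1/2}.$$

\begin{theorem}
Let $1<\rho\le\infty$, and suppose that $p=2$ or $|1/p-1/2|<1/(2\rho)$. Then
$$\|Tf\|_p\le C\Big(1+\int_\Sigma|\Omega|\log(2+|\Omega|)\,d\sigma\Big)(1+D_\rho(h))\|f\|_p,$$
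with $C$ independent of $\Omega$, $h$ and $\Gamma$.
\end{theorem}

\begin{corollary}
Let $\Omega\in L\log L(\Sigma)$.
\begin{enumerate}
\item If $h\in\Delta_s$, $1<s\le2$, and $M_\Gamma$ is bounded on $L^{p_1}$ for one $p_1\in(1,\infty)$, then $T$ is bounded on $L^p$ for $|1/p-1/2|<1/(p_1s')$.
\item Let $v=|h|\log^a(2+|h|)$ with $a>1/2$. If $M_{\Gamma,v}$ is bounded on $L^\rho$ for all $\rho>1$, then $T$ is bounded on $L^p$ for $1<p<\infty$.
\end{enumerate}
\end{corollary}

Part (1) contains Theorem A(1). Part (2) admits radial factors that lie in no $\Delta_s$, $s>1$. An example is $\Gamma(t)=t$ with $h(2t)=h(t)$ and $h(t)=(t-1)^{-1}\log^{-3}(e/(t-1))$ on $(1,2)$. For $a=3/4$ the weight $v\chi_{I_0}$ has a majorant satisfying the $L^1$-Dini condition, and Z\'o's theorem \cite{Zo} applies.

For $S$, and for $T$ on $L^2$, only the size of $h$ matters.

\begin{theorem}
Let $\Omega\in L\log L(\Sigma)$ and
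\begin{equation}\label{sq}
\sum_{l=0}^\infty\|h_l\|_{\Delta_1}^2<\infty,
\end{equation}
which holds if $h\in\mathscr L_a$ with $a>1/2$. Then $S$ is bounded on $L^p$ for $1<p<\infty$, and $T$ is bounded on $L^2$ for every $\Gamma$. Moreover, for $q,s\in(1,2]$,
\begin{equation}\label{qs}
\|Sf\|_p\le C_p(q-1)^{-1}(s-1)^{-1/2}\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_p .
\end{equation}
\end{theorem}

In \cite[Theorem 3]{S1} the estimate \eqref{qs} appears with $(s-1)^{-1}$. The weakest earlier size condition on $h$ known to us is that of Sato's class $\mathscr N_1$, a subclass of $\mathscr L_1$; see \cite{S1,S2}. Condition \eqref{sq} is best possible for every $P$.

\begin{theorem}
Let $\{\omega_l\}_{l\ge0}$ be positive and non-increasing with $\sum\omega_l^2=\infty$. For any $P$ and $\Gamma$ there are $\Omega\in L^2(\Sigma)$ and $h$, with $\|h_l\|_{\Delta_1}\le\omega_l$ for all $l$, such that $T$ is unbounded on every $L^p$, $1<p<\infty$. If $\omega_l=(1+l)^{-1/2}$, we can take $h\in\mathscr L_{1/2}$.
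\end{theorem}

It is natural to ask whether Theorem A(1) holds for all $1<p<\infty$, or for $\Omega$ in the Hardy space $H^1$. Both answers are negative.

\begin{theorem}
Let $m=1$. In $(1)$ and $(2)$ let $1<s<2$, and let $P$ and $\Omega\ne0$ be arbitrary.
\begin{enumerate}
\item If $\Gamma\in C^1(0,\infty)$ and $\Gamma'>0$, there is $h\in\Delta_s$ such that $T$ is unbounded on $L^p$ whenever $|1/p-1/2|>1/s'$.
\item There are a Lipschitz function $\Gamma$, with $M_\Gamma$ of weak type $(1,1)$, and $h\in\Delta_s$ such that $T$ is unbounded on $L^p$ whenever $|1/p-1/2|\ge1/s'$.
\item Let $A_tx=tx$, $r(x)=|x|$, $\Gamma(t)=2t-\log(1+t)$ and $p\neq2$. There are $\Omega\in H^1(S^{n-1})$ and $h\in L^\infty$ such that $T$ is unbounded on $L^p$.
\end{enumerate}
\end{theorem}

By (2), the range in Theorem A(1) is exactly the right one. The same range was obtained by D.~Fan and Y.~Pan \cite{FP} for polynomial surfaces, and by A.~Al-Salman and Y.~Pan \cite{AP} for convex surfaces of revolution. Part (1) with $\Gamma(t)=t^2$ shows that neither result holds outside the closure of that range. We do not decide the endpoint $|1/p-1/2|=1/s'$ for the paraboloid itself.

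S.~Lu, Y.~Pan and D.~Yang \cite{LPY} treated $\Omega\in H^1$ assuming the boundedness of the maximal function along the plane curve $(t,\Gamma(t))$. In (3) we have $1\le\Gamma'\le2$, so $M_\Gamma$ is bounded on $L^p$ for all $p>1$; thus their hypothesis cannot be replaced by the one on $M_\Gamma$. The logarithm in (3) is suggested by the example $\Gamma(t)=\log t$ of \cite{SWWZ}.

The proof of Theorem 1 follows the framework of \cite{DR}. It uses long blocks of scales as in \cite{AP,S1}, and the factorization of $|h|^2$ comes from \cite{FP}. The earlier arguments pay $O(L)$ for a block of $L$ frequency scales. We pay $O(\sqrt L)$, by charging each scale to an entropy increment of the dyadic martingale generated by $\Omega$.

Section 2 treats bounded $\Omega$, and Section 3 deduces Theorems 1 and 2 and the Corollary. Section 4 constructs a Littlewood--Paley decomposition needed in Section 2. Theorems 3 and 4 are proved in Section 5. Positive constants $C$ and $c$ may change from line to line.

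\section{An estimate for bounded $\Omega$}

In this section we prove the following.

\begin{proposition}
Let $p$ and $\rho$ be as in Theorem $1$. Suppose that $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$ for an integer $N\ge1$, and that $h$ has compact support in $(0,\infty)$. Then
$$\|T\|_{p\to p}\le CN(1+D_\rho(h)),$$
with $C$ independent of $N$, $\Omega$, $h$ and $\Gamma$.
\end{proposition}

By duality we may take $p\ge2$. Define $p_0\in[2,\infty)$ and $\vartheta\in(0,1]$ by
$$\frac12-\frac1{p_0}=\frac1{2\rho},\qquad \frac1p=\frac\vartheta2+\frac{1-\vartheta}{p_0},$$
with $\vartheta=1$ if $p=2$. For a convolution operator, the norm on $L^p$ does not exceed the norm on $L^{p_0}$.

Let $B_t=A_t^*$, and let $r^*$ be the norm function for $\{B_t\}$. On each of the sets $|\xi|\le1$ and $|\xi|\ge1$, $r^*(\xi)$ lies between constant multiples of two positive powers of $|\xi|$. Put $\tau(\xi)=\int_\Sigma e^{-2\pi i\langle\theta,\xi\rangle}\Omega(\theta)\,d\sigma(\theta)$. By \cite[Lemma 1]{S1} with $q=\beta=2$, there is $\epsilon>0$ depending only on $P$ such that
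\begin{equation}\label{decay}
\int_{I_k}|\tau(B_t\xi)|\,\frac{dt}t\le C(2^kr^*(\xi))^{-3\epsilon}\|\Omega\|_2 .
\end{equation}

After a linear change of variables, the real Jordan form allows us to write $\xi=(\xi_1,\dots,\xi_d)\in\R^{n_1}\times\dots\times\R^{n_d}$, where $P^*$ acts on $\xi_\nu$ as $\alpha_\nu+R_\nu+J_\nu$. Here $\alpha_\nu>0$, $R_\nu$ is skew-symmetric, $J_\nu$ is nilpotent, and $R_\nu J_\nu=J_\nu R_\nu$. Thus
\begin{equation}\label{jordan}
|B_t\xi_\nu|=t^{\alpha_\nu}|t^{J_\nu}\xi_\nu| .
\end{equation}

Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\Phi_k$ be the operator with multiplier $\chi(2^kr^*(\xi))$, and let $M$ be the Hardy--Littlewood maximal operator for $r$-balls. These operators act in $x$ only, and the word spectrum also refers to $x$.

Fix a large number $n_0$. Convolving $(1+|x|)^{-n_0}$ with $|\zeta|^2$, where $\hat\zeta\in C_0^\infty$ has small support, we obtain a function $\varphi$ with
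$$\int\varphi=1,\quad \varphi(x)\approx(1+|x|)^{-n_0},\quad|\nabla\varphi|\le C\varphi,\quad \operatorname{supp}\hat\varphi\subset\{r^*\le1\}.$$
Put $\varphi_k(x)=2^{-k\gamma}\varphi(A_{2^{-k}}x)$. If $g$ has spectrum in $\{r^*\le2^{-k}\}$, then $g=\Phi_kg$, and so
\begin{equation}\label{rep}
|g|\le C\varphi_k*|g|,\qquad|g|^2\le C\varphi_k*|g|^2 .
\end{equation}

Let $Q=[0,1)^{n-1}$. Cover $\Sigma$ by finitely many patches $\theta(Q)$, each of which has, after a rotation, the form $\theta(y)=(y^0+\delta y,\,G(y))$ with $G$ smooth on $\bar Q$ and of definite Hessian. Then $\Omega\,d\sigma$ is a linear combination, with boundedly many bounded coefficients, of images under such maps $\theta$ of measures $W(y)\,dy$ satisfying
$$0\le W\le2^N,\qquad\int_QW\le1 .$$
Fix one such pair $\theta$, $W$. For $F\in L^1(Q)$ write $\hat F(\xi)=\int_Qe^{-2\pi i\langle\theta(y),\xi\rangle}F(y)\,dy$, and define measures $\sigma_k[F,h]$ by
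$$\sigma_k[F,h]*f(x,z)=\int_{I_k}\int_Qf(x-A_t\theta(y),z-\Gamma(t))F(y)h(t)\,dy\,\frac{dt}t .$$
For $\mu\ge0$ let $W_\mu$ be the conditional expectation of $W$ on dyadic cubes of side $2^{-\mu}$. Set $W_\mu=0$ for $\mu<0$, $W_\infty=W$ and $d_\mu=W_\mu-W_{\mu-1}$. With the convention $0/0=0$, define
$$\mathcal I(F)=\inf_{\mu,\mu'\in\Z\cup\{\infty\}}\int_Q\frac{|F|^2}{W_\mu+W_{\mu'}}\,dy .$$
Note that $\mathcal I(W)\le1$.

\begin{lemma}
There are numbers $e_\mu\ge0$, $\mu\in\Z$, with $\sum e_\mu\le CN$, such that
\begin{gather}
\mathcal I(W_\mu-W_{\mu'})\le e_{\mu'+1}+\dots+e_\mu\qquad(\mu'<\mu),\label{ent}\\
|\hat d_\mu(\xi)|\le C2^Ne_\mu^{1/2}\min\big(1,(2^\mu/|\xi|)^{1/3}\big)\qquad(\mu\in\Z),\label{osc}\\
|\hat d_\mu(\xi)|\le C2^Ne_\mu^{1/2}\,2^{-\mu}|\xi|\qquad(\mu\ge1).\label{canc}
\end{gather}
\end{lemma}

\begin{proof}
Let $H_\mu=\int_QW_\mu\log W_\mu$, so that $-1\le H_\mu\le N$. Taylor's formula gives $(a-b)^2/(a+b)\le2(a\log(a/b)-a+b)$ for $a\ge0$, $b>0$. For $0\le\mu'<\mu$ we have $\int W_\mu\log W_{\mu'}=H_{\mu'}$ and $\int W_\mu=\int W_{\mu'}$. Therefore
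$$\int_Q\frac{(W_\mu-W_{\mu'})^2}{W_\mu+W_{\mu'}}\le2(H_\mu-H_{\mu'}).$$
If $\mu'<0\le\mu$, the left side equals $\int W\le1$. Put $e_\mu=0$ for $\mu<0$, $e_0=1$, and
$$e_\mu=2(H_\mu-H_{\mu-1})+4^{-N}\|d_\mu\|_2^2\qquad(\mu\ge1).$$
Then \eqref{ent} holds and $\|d_\mu\|_2\le2^Ne_\mu^{1/2}$. Since the $d_\mu$ are orthogonal, $\sum e_\mu\le CN$. For $\mu\ge1$ the function $d_\mu$ has mean zero on dyadic cubes of side $2^{1-\mu}$, which gives \eqref{canc}.

For \eqref{osc} we may assume $\mu\ge0$ and $|\xi|>2^\mu$. Let $\phi(y)=\langle\theta(y),\xi\rangle$, in the rotated coordinates. If the last coordinate of $\xi$ is at least $c_0|\xi|$ in modulus, then $|\partial_1^2\phi|\ge c|\xi|$. Otherwise, for $c_0$ small, $|\partial_i\phi|\ge c|\xi|$ on $Q$ for some $i$. In either case there is a coordinate direction such that, on every segment $\Lambda$ crossing $Q$ in that direction, $\phi'$ is monotone and $|\{|\phi'|\le\lambda|\xi|\}|\le C\lambda$ for all $\lambda>0$.

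On $\Lambda$, the function $d_\mu$ is constant on each of $2^\mu$ intervals of equal length. Use the Schwarz inequality where $|\phi'|\le\lambda|\xi|$, and van der Corput's lemma on the rest of each interval. This gives
$$\Big|\int_\Lambda e^{-2\pi i\phi}d_\mu\Big|\le C\big(\lambda^{1/2}+2^\mu(\lambda|\xi|)^{-1}\big)\|d_\mu\|_{L^2(\Lambda)}.$$
Take $\lambda=(2^\mu/|\xi|)^{2/3}$ and integrate in the other variables.
\end{proof}

The next lemma uses no Fourier decay. Its proof is a form of the bootstrapping argument of Nagel, Stein and Wainger \cite{NSW} and of Christ (see \cite{Ca}).

\begin{lemma}
Let $L\ge1$ and $k_0$ be integers, let $v\ge0$, and define
$$\mathcal R_{k_0}w=\sup_{k\in k_0+L\Z}\ \sup_{\mu\in\Z\cup\{\infty\}}\sigma_k[W_\mu,v]*(\varphi_{k-L}*|w|).$$
Then $\|\mathcal R_{k_0}w\|_\rho\le C\|M_{\Gamma,v}\|_{\rho\to\rho}\|w\|_\rho$, with $C$ independent of $L$, $k_0$ and $W$.
\end{lemma}

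\begin{proof}
The case $\rho=\infty$ is trivial, so let $\rho<\infty$ and $B=\|M_{\Gamma,v}\|_{\rho\to\rho}$. By Fatou's lemma we may omit $\mu=\infty$. Put $V_kw=\sup_\mu\sigma_k[W_\mu,v]*|w|$. If $Q_\mu(y)$ is the dyadic cube of side $2^{-\mu}$ containing $y$, then
\begin{multline*}
V_kw(x,z)\le\int_{I_k}\int_Qv(t)W(y)\\
\times\sup_{\mu\ge0}\frac1{|Q_\mu(y)|}\int_{Q_\mu(y)}|w(x-A_t\theta(\tilde y),z-\Gamma(t))|\,d\tilde y\,dy\,\frac{dt}t .
\end{multline*}
Fix $y$ and $t$. After an affine change of variables, the supremum is dominated by the maximal average over the caps of $S^{n-1}$ centered at one fixed point. That maximal operator is bounded on $L^\rho$, because the sphere is of finite type \cite[Chap.~XI, \S2]{St}. Minkowski's inequality now gives
\begin{equation}\label{single}
\|V_kw\|_\rho\le C\|v\|_{\Delta_1}\|w\|_\rho\le CB\|w\|_\rho .
\end{equation}

Let $U_kw=V_k(\varphi_{k-L}*|w|)$. Restrict $k$ to a finite subset of $k_0+L\Z$, and let $A<\infty$ be the norm of $\sup_kU_k$ on $L^\rho$. It is enough to show that $A\le CB$.

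For $w\ge0$ put $g_k=(\varphi_{k-L}-\varphi_k)*w$ and $g=(\sum|g_k|^2)^{1/2}$. Every sum $\sum\pm g_k$ has the form $\sum_ja_j(\varphi_{j-1}-\varphi_j)*w$ with $|a_j|\le1$. Hence Calder\'on--Zygmund theory \cite{R} and Khintchine's inequality give $\|g\|_\rho\le C\|w\|_\rho$, uniformly in $L$.

For $t\in I_k$ we have $\varphi_k(x-A_t\theta)\le C\varphi_k(x)$, so $V_k(\varphi_k*w)\le CM_{\Gamma,v}Mw$. Also $V_kg_k\le CU_kg_k$ by \eqref{rep}. Thus, for $0<\lambda<1$,
$$U_kw\le CM_{\Gamma,v}Mw+C\lambda U_kg+CU_k(g_k\chi_{\{|g_k|>\lambda g\}}).$$
At each point, $|g_k|>\lambda g$ for at most $\lambda^{-2}$ values of $k$. In the last term, bound the supremum over $k$ by the $\ell^\rho$ norm and use \eqref{single}. We obtain
$$A\le CB+C\lambda A+C\lambda^{-2/\rho}B,$$
and a small fixed $\lambda$ finishes the proof.
\end{proof}

\begin{lemma}
Let $L\ge1$ be an integer and $E>0$. For each $j$ in a finite index set, let $K(j)$ be contained in a set of $L$ consecutive integers. Suppose that $\sum_{k\in K(j)}\mathcal I(F_{k,j})\le E$. Suppose also that, for $k\in K(j)$, the function $f_{k,j}$ has spectrum in $\{r^*\le2^{L-k}\}$ and $|f_{k,j}|\le g_j$. Then
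$$\Big\|\Big(\sum_j\Big|\sum_{k\in K(j)}\sigma_k[F_{k,j},h]*f_{k,j}\Big|^2\Big)^{1/2}\Big\|_{p_0}
\le C(EL)^{1/2}[h]_\rho\Big\|\Big(\sum_jg_j^2\Big)^{1/2}\Big\|_{p_0}.$$
\end{lemma}

\begin{proof}
Let $|h|^2\le uv$. Choose weights $Y_{k,j}$ of the form $W_\mu+W_{\mu'}$ such that $\sum_{k\in K(j)}\int|F_{k,j}|^2/Y_{k,j}\le2E$. The Schwarz inequality in $(k,t,y)$ and \eqref{rep} give
$$\Big|\sum_{k\in K(j)}\sigma_k[F_{k,j},h]*f_{k,j}\Big|^2\le CE\|u\|_{\Delta_1}\sum_{k\in K(j)}\sigma_k[Y_{k,j},v]*(\varphi_{k-L}*g_j^2).$$
Sum over $j$ and integrate against $w\ge0$ with $\|w\|_\rho=1$; note that $\rho=(p_0/2)'$. Each residue class modulo $L$ meets $K(j)$ at most once. Writing $\tilde w(x,z)=w(-x,-z)$, we see that the integral is at most
$$CE\|u\|_{\Delta_1}\int\Big(\sum_jg_j^2\Big)\sum_{k_0=1}^L(\mathcal R_{k_0}\tilde w)^{\sim}.$$
Apply H\"older's inequality and Lemma 2, and take the infimum over $u$ and $v$.
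\end{proof}

In Lemma 1 frequency is measured by $|B_t\xi|$, which is not determined by $r^*(B_t\xi)$. We therefore need the following decomposition, which is constructed in Section 4. For $\bj\in\Z^d$ put
$$\ell(k,\bj)=\big\lfloor\max_\nu\alpha_\nu(k+j_\nu)\big\rfloor .$$

\begin{lemma}
There are constants $L_1$ and $C_1$ with the following property. For each integer $L\ge L_1$ there are functions $\psi_\bj\ge0$, $\bj\in\Z^d$, forming a locally finite smooth partition of unity on $\{\xi:\xi_\nu\ne0\text{ for all }\nu\}$, such that the following hold with constants independent of $L$.
\begin{enumerate}
\item If $\Pi_\bj$ has multiplier $\psi_\bj$ and $g_\bj$ has spectrum in $\operatorname{supp}\psi_\bj$, then
$$\Big\|\Big(\sum|\Pi_\bj f|^2\Big)^{1/2}\Big\|_{p_0}\le C\|f\|_{p_0},\qquad
\Big\|\sum g_\bj\Big\|_{p_0}\le C\Big\|\Big(\sum|g_\bj|^2\Big)^{1/2}\Big\|_{p_0}.$$
\item Let $K(\bj)$ be the set of $k$ for which $\operatorname{supp}\psi_\bj$ meets $\{2^L\le2^kr^*\le2^{2L+1}\}$. Then $L/C_1\le\ell(k,\bj)\le C_1L$ for $k\in K(\bj)$.
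\item If $\xi\in\operatorname{supp}\psi_\bj$, then $|B_{2^k}\xi|\le C2^{\ell(k,\bj)}$ for $k\in K(\bj)$, and
$$\#\{k\in K(\bj):|B_{2^k}\xi|\le\lambda2^{\ell(k,\bj)}\}\le CL\lambda^{1/n}\qquad(0<\lambda\le1).$$
\end{enumerate}
\end{lemma}

The function $\max_\nu\alpha_\nu(k+j_\nu)$ increases by at least $\min\alpha_\nu$ when $k$ increases by one. Hence $K(\bj)$ lies in an interval of length $CL$, and $k\mapsto\ell(k,\bj)$ takes each value at most $C$ times.

\begin{proof}[Proof of Proposition $1$]
By density we may assume that $\hat f\in C_0^\infty$ vanishes near the subspaces $\xi_\nu=0$. The sums over $k$, $l$, $L$ and $\bj$ below are then finite. Put $\Psi_j=\Phi_j-\Phi_{j+1}$, and let $T_l^h$ be the operator obtained from \eqref{T} by replacing $f$ with $\Psi_{k-l}f$ when $t\in I_k$. Thus $T=\sum_lT_l^h$, and $2^kr^*(\xi)\approx2^l$ on the spectrum of $\Psi_{k-l}f$.

Apply Lemma 3 on each patch, with $K(j)=\{j+l_1,\dots,j+l_2\}$, $F_{k,j}=W$, $f_{k,j}=\Psi_jf$ and $E=L$. Together with the Littlewood--Paley inequalities for $\{\Psi_j\}$, this gives
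\begin{equation}\label{crude}
\Big\|\sum_{l=l_1}^{l_2}T_l^h\Big\|_{p_0\to p_0}\le CL[h]_\rho\qquad\text{if }l_2<L\text{ and }l_2-l_1<L .
\end{equation}
Since $|\tau(\xi)|\le C|\xi|$, we have $\|T_l^h\|_{2\to2}\le C2^{cl}[h]_\rho$ for $l\le0$. Interpolating with \eqref{crude} for $L=1$, we get $\sum_{l\le0}\|T_l^h\|_{p\to p}\le C[h]_\rho$.

Let $L_0=C_0N$, where $C_0\ge\max(L_1,4/\epsilon)$ is a fixed integer. By \eqref{crude}, the terms with $1\le l\le L_0$ contribute at most $CN[h]_\rho$.

We group the remaining terms into blocks $L<l\le2L$, where from now on $L$ runs over $L_0,2L_0,4L_0,\dots$. In the block $L$ write $h=h'+h''$ with $h'=h\chi_{\{|h|>2^{\epsilon L}\}}$, and put $b_L=[h']_\rho$. We have $b_L\le[h_l]_\rho$ for $\epsilon L/2<l\le\epsilon L$, so
\begin{equation}\label{bL}
\sum_LLb_L^2\le CD_\rho(h)^2 .
\end{equation}

By \eqref{decay}, the operator $\sum_{L<l\le2L}T_l^{h''}$ has norm at most $C2^{N+\epsilon L-3\epsilon L}\le C2^{-\epsilon L}$ on $L^2$. By \eqref{crude}, its norm on $L^{p_0}$ is at most $CL[h]_\rho$. After interpolation, these operators contribute at most $C(1+[h]_\rho)$ in total.

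It remains to consider $h'$, and we may work on one patch. Put $\Theta_k=\Phi_{k-2L}-\Phi_{k-L}$, and take the decomposition of Lemma 4 for this $L$. The operator to be estimated is
$$X_Lf=\sum_\bj\sum_{k\in K(\bj)}\sigma_k[W,h']*\Theta_k\Pi_\bj f .$$
Let $\kappa_0=8nN$. In the term $(k,\bj)$, with $\ell=\ell(k,\bj)$, substitute
$$W=(W_{\ell+\kappa_0}-W_{\ell-\kappa_0})+\sum_{\kappa\notin(-\kappa_0,\kappa_0]}d_{\ell+\kappa},$$
a series convergent in $L^1(Q)$. This gives a decomposition $X_L=X_L^0+\sum_\kappa X_{L,\kappa}$. Define
$$E_{L,\kappa}=\sum_{L/C_1\le\ell\le C_1L}e_{\ell+\kappa}\qquad(\kappa\in\Z).$$
Then $\sum_{k\in K(\bj)}e_{\ell(k,\bj)+\kappa}\le CE_{L,\kappa}$. Since $L$ is lacunary, Lemma 1 gives
\begin{equation}\label{EL}
\sum_LE_{L,\kappa}\le CN\qquad\text{for every }\kappa .
\end{equation}

We apply Lemma 3, with a constant multiple of $L$ in place of $L$, to $f_{k,\bj}=\Theta_k\Pi_\bj f$ and $g_\bj=CM\Pi_\bj f$. By \eqref{ent}, Lemma 4(1) and the Fefferman--Stein inequality $\|(\sum(Mf_j)^2)^{1/2}\|_{p_0}\le C\|(\sum|f_j|^2)^{1/2}\|_{p_0}$ (see \cite{GLY}), we obtain
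\begin{align}
\|X_L^0\|_{p_0\to p_0}&\le Cb_L\Big(L\sum_{|\kappa|\le\kappa_0}E_{L,\kappa}\Big)^{1/2},\label{main}\\
\|X_{L,\kappa}\|_{p_0\to p_0}&\le Cb_L(LE_{L,\kappa})^{1/2}.\label{offp}
\end{align}
The Schwarz inequality in $L$, with \eqref{bL}, \eqref{EL} and \eqref{main}, gives
$$\sum_L\|X_L^0\|_{p\to p}\le C(\kappa_0N)^{1/2}D_\rho(h)\le CND_\rho(h).$$

Next we estimate $X_{L,\kappa}$ on $L^2$. For $\xi\in\operatorname{supp}\psi_\bj$ and $k\in K(\bj)$ we claim that
$$\sup_{t\in I_k}|\hat d_{\ell+\kappa}(B_t\xi)|\le C2^Ne_{\ell+\kappa}^{1/2}\lambda_k,\qquad\text{where}\quad
\sum_{k\in K(\bj)}\lambda_k^2\le CL2^{-|\kappa|/(2n)} .$$
If $\kappa>0$, then \eqref{canc} and Lemma 4(3) allow $\lambda_k=2^{-\kappa}$. If $\kappa<0$ and $|B_{2^k}\xi|>2^{\ell+\kappa/2}$, then \eqref{osc} allows $\lambda_k=2^{\kappa/6}$. For the other $k$ we take $\lambda_k=1$; by Lemma 4(3) there are at most $CL2^{\kappa/(2n)}$ of them. This proves the claim.

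Since $\sum\psi_\bj=1$ and $\|h'\|_{\Delta_1}\le b_L$, Plancherel's theorem and the Schwarz inequality in $k$ yield
$$\|X_{L,\kappa}\|_{2\to2}\le C2^{N-|\kappa|/(4n)}b_L(LE_{L,\kappa})^{1/2}\le C2^{-|\kappa|/(8n)}b_L(LE_{L,\kappa})^{1/2},$$
because $|\kappa|\ge8nN$. Interpolate with \eqref{offp}, and use \eqref{bL} and \eqref{EL} once more:
$$\sum_\kappa\sum_L\|X_{L,\kappa}\|_{p\to p}\le C\sum_\kappa2^{-\vartheta|\kappa|/(8n)}N^{1/2}D_\rho(h)\le CN^{1/2}D_\rho(h).$$
Adding all the contributions proves the proposition.
\end{proof}

\section{Extrapolation}

\begin{proof}[Proof of Theorem $1$]
Truncating $h$ does not increase $D_\rho(h)$. By Fatou's lemma we may therefore assume that $h$ has compact support in $(0,\infty)$. We use the usual decomposition by size (cf.\ \cite{AP,S1}). Let $F_1=\{|\Omega|\le2\}$ and $F_N=\{2^{N-1}<|\Omega|\le2^N\}$ for $N\ge2$, and put
$$\Omega_N=\Omega\chi_{F_N}-\frac1{\sigma(\Sigma)}\int_{F_N}\Omega\,d\sigma,\qquad\lambda_N=2^{-N}+2\int_{F_N}|\Omega|\,d\sigma .$$
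Then $\Omega=\sum\Omega_N$ in $L^1$. The function $\Omega_N/\lambda_N$ has integral zero, $L^1$ norm at most $1$, and $L^\infty$ norm at most $2^{2N+1}$. Proposition 1 gives $\|T\|_{p\to p}\le C(1+D_\rho(h))\sum N\lambda_N$. The last sum is at most $C(1+\int|\Omega|\log(2+|\Omega|)\,d\sigma)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) Choose $s_1\in(1,s)$ with $|1/p-1/2|<1/(p_1s_1')$, and let $\rho=p_1s_1'/2$. Take $u=|h|^{s_1}$ and $v=|h|^{2-s_1}$. By H\"older's inequality,
$$M_{\Gamma,v}g\le C\|h\|_{\Delta_{s_1}}^{2-s_1}\big(M_\Gamma(|g|^{s_1'/2})\big)^{2/s_1'}.$$
Hence $[h]_\rho\le C\|h\|_{\Delta_{s_1}}$, and the same holds for each $h_l$. Since $\|h_l\|_{\Delta_{s_1}}^{s_1}\le2^{-l(s-s_1)}\|h\|_{\Delta_s}^s$, we have $D_\rho(h)<\infty$.

(2) We have $|h|\le Cv$ and $|h_l|\le C(1+l)^{-a}v$. Thus $[h]_\rho<\infty$ and $[h_l]_\rho\le C(1+l)^{-a}\|M_{\Gamma,v}\|_{\rho\to\rho}$. Therefore $D_\rho(h)<\infty$ for all $\rho>1$.
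\end{proof}

\begin{proof}[Proof of Theorem $2$]
If $\Gamma\equiv0$ or $\rho=\infty$, then $[\,\cdot\,]_\rho=\|\cdot\|_{\Delta_1}$. So the boundedness statements follow from Theorem 1. If $h\in\mathscr L_a$, then $\|h_l\|_{\Delta_1}\le C(1+l)^{-a}$, which gives \eqref{sq} for $a>1/2$.

For \eqref{qs}, normalize $\|\Omega\|_q=\|h\|_{\Delta_s}=1$. Then $\int|\Omega|\log(2+|\Omega|)\,d\sigma\le C(q-1)^{-1}$ and $\|h_l\|_{\Delta_1}\le2^{-l(s-1)}$. Hence $D_\rho(h)\le C(s-1)^{-1/2}$.
\end{proof}

\section{A Littlewood--Paley decomposition}

Here we prove Lemma 4. We first work in one factor $\R^{n_\nu}$ and omit the index $\nu$. Define a Euclidean norm by
$$\|\xi\|_L^2=\int_0^1|2^{\lambda LJ}\xi|^2\,d\lambda .$$
The map $\lambda\mapsto2^{\lambda LJ}\xi$ is a polynomial of degree less than $n$, and differentiation is a bounded operator on such polynomials. So $\|J\xi\|_L\le CL^{-1}\|\xi\|_L$. Put $G=\alpha+J$. If $L\ge L_1$, with $L_1$ large, then $\|G-\alpha\|\le\alpha/2$ in coordinates orthonormal for $\|\cdot\|_L$. In particular
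$$t^{\alpha/2}\|\xi\|_L\le\|t^G\xi\|_L\le t^{3\alpha/2}\|\xi\|_L\qquad(t\ge1).$$
Let
$$\psi_j(\xi)=\chi(\|2^{-jG}\xi\|_L)-\chi(\|2^{(1-j)G}\xi\|_L).$$
These functions are non-negative and sum to $1$ for $\xi\ne0$, and $\|2^{-jG}\xi\|_L\approx1$ on $\operatorname{supp}\psi_j$. Choose $\tilde\chi\in C_0^\infty(0,\infty)$, independent of $L$, so that $\tilde\psi_j(\xi)=\tilde\chi(\|2^{-jG}\xi\|_L)$ equals $1$ on $\operatorname{supp}\psi_j$.

By the multiplier theorem for the dilations $t^G$ \cite{R}, the sums $\sum\pm\psi_j$ and $\sum\pm\tilde\psi_j$ are $L^q$ multipliers for $1<q<\infty$. The bounds are uniform in the signs. They are also uniform in $L$: multiplier norms are invariant under linear changes of coordinates, and in the orthonormal coordinates $G$ stays in the compact set $\{\|G-\alpha\|\le\alpha/2\}$.

Now put $\psi_\bj(\xi)=\prod_\nu\psi_{j_\nu}(\xi_\nu)$, using in each factor its own family. Part (1) follows from Khintchine's inequality in each index, and from duality with the functions $\prod_\nu\tilde\psi_{j_\nu}$.

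For $\xi\in\operatorname{supp}\psi_\bj$ let $\pi_\nu(\lambda)=|2^{\lambda J_\nu}2^{-j_\nu G_\nu}\xi_\nu|$. By \eqref{jordan},
\begin{equation}\label{pi}
|B_{2^k}\xi_\nu|=2^{\alpha_\nu(k+j_\nu)}\pi_\nu(k+j_\nu).
\end{equation}
The function $\pi_\nu^2$ is a polynomial of degree less than $2n$, and $L^{-1}\int_0^L\pi_\nu^2\approx1$. This implies the upper bound in
\begin{equation}\label{pib}
c(L+|\lambda|)^{-n}\le\pi_\nu(\lambda)\le C(1+|\lambda|/L)^n .
\end{equation}
The lower bound holds because $\pi_\nu(\lambda_0)\ge c$ for some $\lambda_0\in[0,L]$, while $\|2^{(\lambda_0-\lambda)J_\nu}\|\le C(L+|\lambda|)^n$.

Let $\ell=\ell(k,\bj)$ and $\ell_+=\max(\ell,0)$. From \eqref{pi} and \eqref{pib} we get
\begin{equation}\label{two}
c2^\ell(L+|\ell|)^{-n}\le|B_{2^k}\xi|\le C2^{\ell_+}(1+\ell_+/L)^n .
\end{equation}
If $k\in K(\bj)$ and $L_1$ is large, then $2^{cL}\le|B_{2^k}\xi|\le2^{CL}$ for some $\xi\in\operatorname{supp}\psi_\bj$. So \eqref{two} proves (2). It then also proves the first assertion of (3).

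Finally, suppose that $k\in K(\bj)$ and $|B_{2^k}\xi|\le\lambda2^\ell$. Choose $\nu$ attaining the maximum in the definition of $\ell$. By \eqref{pi}, the integer $k+j_\nu$ lies in the set $Z=\{y\in[0,CL]:\pi_\nu(y)\le\lambda\}$. Remez's inequality \cite[\S5.1]{BE}, applied to $\pi_\nu^2$, gives $|Z|\le CL\lambda^{1/n}$. The set $Z$ is a union of at most $2n$ intervals, and by \eqref{pib} it is empty unless $L\lambda^{1/n}\ge c$. Hence it contains at most $CL\lambda^{1/n}$ integers. Summing over $\nu$ completes the proof of Lemma 4.

\section{Counterexamples}

We shall use the following form of the uniform boundedness principle. Let $X$ be a Banach space continuously embedded in $\Delta_1$. By \eqref{cont} and Fatou's lemma, the convex symmetric sets $\{h\in X:\|T\|_{p\to p}\le A\}$ are closed. Thus, if $\|T\|_{p\to p}$ is not bounded on the unit ball of $X$, then $T$ is unbounded on $L^p$ for all $h$ outside a meagre subset of $X$. The same applies to the dependence on $\Omega$.

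Recall also that if $T$ is bounded on $L^p$, then it is bounded on $L^q$ whenever $|1/q-1/2|\le|1/p-1/2|$.

\begin{proof}[Proof of Theorem $3$]
We may assume $\omega_0\le1$. Fix $\xi_0\ne0$ and an integer $b\ge1$ with $\|B_{2^{-b}}\|\le1/2$. Put $\eta_0=0$ and $\eta_k=B_{2^{bk}}\xi_0$ for $k\ge1$, so that $|\eta_{k+1}|\ge2|\eta_k|$. Since $|\hat\sigma(\eta)|\le C|\eta|^{-1/2}$, we have
$$|\hat\sigma(\eta_k-\eta_{k'})|\le C2^{-\max(k,k')/2}\qquad(k\ne k').$$
So for any $\{c_k\}\in\ell^2$ the series $\sum_{k\ge1}c_ke^{2\pi i\langle\theta,\eta_k\rangle}$ converges in $L^2(\Sigma)$. Let $\Omega$ be its sum minus its mean. Then
$$\tau(\eta_k)=\sigma(\Sigma)c_k+O(k2^{-k/2}).$$

Let $\delta_k=2^{-b'k}$ and $E_k=[2^{bk},2^{bk}e^{\delta_k}]\subset I_{bk}$. Here the integer $b'\ge1$ is so large that $|B_t\xi_0-\eta_k|\le C2^{-k}$ on $E_k$. By monotonicity $\sum_k\omega_{b'k}^2=\infty$. We can therefore choose $c_k\ge0$ in $\ell^2$ with $\sum c_k\omega_{b'k}=\infty$.

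Let $X$ be the space of functions
$$h=\sum_{k\ge1}a_k\omega_{b'k}\delta_k^{-1}\chi_{E_k},$$
normed by $\sup|a_k|$. In its unit ball, $|h|\le2^{b'k}$ on $E_k$. Hence $\|h_l\|_{\Delta_1}\le\omega_l$, and $h\in\mathscr L_{1/2}$ if $\omega_l=(1+l)^{-1/2}$.

Take $a_k=1$ for $k\le K$ and $a_k=0$ for $k>K$. The multiplier of $T$ is then continuous, and its value at $(\xi_0,0)$ is
$$\int h(t)\tau(B_t\xi_0)\,\frac{dt}t=\sigma(\Sigma)\sum_{k\le K}c_k\omega_{b'k}+O(1).$$
This tends to infinity with $K$. So $T$ is unbounded on $L^2$, and hence on every $L^p$, for some $h$ in the unit ball of $X$.
\end{proof}

\begin{remark}
The exponent $1/2$ in \eqref{qs} cannot be lowered, even for $q=2$. Indeed, if $h\in\mathscr L_{1/2}$, then $h\chi_{\{2^N<|h|\le4^N\}}$ has norm $O(N^{-1/2})$ in $\Delta_{1+1/N}$. With a smaller exponent we could sum over $N=1,2,4,\dots$ and contradict Theorem 3.
\end{remark}

For Theorem 4 we need a simple transference lemma, in the spirit of \cite{dL}.

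\begin{lemma}
Let $1<p\le2$. Let $\mu$ be a compactly supported finite measure on $\R^n\times\R$, and let $A$ be the norm of convolution with $\mu$ on $L^p$. For distinct $\xi_1,\dots,\xi_N\in\R^n$ put
$$U_\nu g(z)=\int e^{-2\pi i\langle y,\xi_\nu\rangle}g(z-w)\,d\mu(y,w).$$
Then, for $c_\nu>0$ and bounded Borel functions $g$ of compact support,
$$\big\|\max_\nu c_\nu|U_\nu g|\big\|_p\le A\Big(\sum c_\nu^2\Big)^{1/2}\|g\|_p .$$
\end{lemma}

\begin{proof}
Suppose that $|y|\le R_0$ on the support of $\mu$, and let
$$f(x,z)=\chi_{\{|x|\le R+R_0\}}\,g(z)\sum c_\nu e^{2\pi i\langle x,\xi_\nu\rangle}.$$
For $|x|\le R$ we have $\mu*f(x,z)=\sum c_\nu e^{2\pi i\langle x,\xi_\nu\rangle}U_\nu g(z)$. As $R\to\infty$, the normalized $L^p$ norm of a trigonometric polynomial over $\{|x|\le R\}$ is asymptotically at least its largest coefficient in modulus, and at most the $\ell^2$ norm of its coefficients. Use this in $\|\mu*f\|_p\le A\|f\|_p$, together with Fatou's lemma in $z$.
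\end{proof}

\begin{proof}[Proof of Theorem $4$]
By duality we may take $p<2$. We begin with a construction common to (1) and (2).

Since $\tau\not\equiv0$, after multiplying $\Omega$ by a constant we can find $\xi_0\ne0$ and $b\in(1,3/2]$ such that $\operatorname{Re}\tau(B_t\xi_0)\ge1$ for $1\le t\le b$. Also $\int_{I_k}|\tau(B_t\xi_0)|\,dt/t\to0$ as $|k|\to\infty$. For $k\to-\infty$ this holds because $\tau(0)=0$; for $k\to\infty$ it follows from \eqref{decay} and the density of $L^2$ in $L^1$.

Let $N$ be large. For integers $k_1,\dots,k_N$ put $\xi_\nu=B_{2^{-k_\nu}}\xi_0$ and $Y_\nu=[2^{k_\nu},b2^{k_\nu}]$. If the $k_\nu$ are sufficiently far apart, then
$$\sum_{\nu'\ne\nu}\int_{Y_{\nu'}}|\tau(B_t\xi_\nu)|\,\frac{dt}t\le N^{-3}\qquad(1\le\nu\le N).$$
Let $h=\sum a_\nu\chi_{E_\nu}$ with $E_\nu\subset Y_\nu$ and $0\le a_\nu\le N$. For the convolution kernel $\mu$ of $T$ we have $U_\nu g(z)=\int h(t)\tau(B_t\xi_\nu)g(z-\Gamma(t))\,dt/t$. Suppose that $g$ is a characteristic function and that $g(z-\Gamma(t))=1$ for $z\in Z_\nu$, $t\in E_\nu$. Then
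\begin{equation}\label{low}
|U_\nu g(z)|\ge a_\nu\int_{E_\nu}\frac{dt}t-N^{-2}\qquad(z\in Z_\nu).
\end{equation}

(1) Choose $R\ge1$ with $|\Gamma|\le R$ on $\bigcup Y_\nu$. Let $O_\nu=[\nu/N,(\nu+1)/N)+\Z$. For $\lambda\ge1$ define
$$E_\nu=\{t\in Y_\nu:\lambda\Gamma(t)\in O_\nu\},\qquad Z_\nu=\{|z|\le R:\lambda z\in O_\nu\}.$$
Since $\Gamma'>0$, we have $\int_{E_\nu}dt/t\to N^{-1}\log b$ as $\lambda\to\infty$. Fix a large $\lambda$ and take $a_\nu=N^{1/s}$, so that $\|h\|_{\Delta_s}\le C$.

Let $g$ be the characteristic function of $\{|z|\le2R:\operatorname{dist}(\lambda z,\Z)\le1/N\}$. Then $\|g\|_p^p\le CR/N$, and the sets $Z_\nu$ cover $[-R,R]$. By \eqref{low} and Lemma 5 with $c_\nu=1$,
$$\|T\|_{p\to p}\ge cN^{1/p-1/2-1/s'}.$$
This is unbounded in $N$ if $1/p-1/2>1/s'$. Apply the uniform boundedness principle in $\Delta_s$ to a sequence of such exponents $p$ tending to the endpoint. A countable union of meagre sets is meagre, so a single $h$ serves for all of them.

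(2) For $k\ge1$ let $\varrho_k$ be the largest power of $2$ dividing $k$. Define $\Gamma=0$ on $[0,2]$ and
$$\Gamma(t)=\varrho_k\operatorname{dist}(2^{-k}t,\Z)\qquad(t\in I_k,\ k\ge1).$$
Then $\Gamma$ is Lipschitz. The mean of $|g(z-\Gamma(t))|$ over $I_k$ equals the mean of $|g|$ over $[z-\varrho_k/2,z]$. Hence $M_\Gamma$ is dominated by the Hardy--Littlewood maximal operator on $\R$.

Every power of $2$ occurs infinitely often among the $\varrho_k$. So we can choose the $k_\nu$ as far apart as we wish, subject to
$$\nu+1\le(b-1)\varrho_{k_\nu}<2(\nu+1).$$
Let $E_\nu=\{t\in Y_\nu:\nu\le\Gamma(t)\le\nu+1\}$, for which $\int_{E_\nu}dt/t\approx1/\nu$. Take $a_\nu=\nu^{1/s}$, $g=\chi_{[-1,1]}$ and $Z_\nu=[\nu,\nu+1)$. Then $\|h\|_{\Delta_s}\le C$, and \eqref{low} gives $|U_\nu g|\ge c\nu^{-1/s'}$ on $Z_\nu$.

If $1/p=1/2+1/s'$, Lemma 5 with $c_\nu=\nu^{-1/2}$ yields
$$c\Big(\sum_{\nu\le N}\frac1\nu\Big)^{1/p}\le\|T\|_{p\to p}\Big(\sum_{\nu\le N}\frac1\nu\Big)^{1/2}.$$
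Since $p<2$, the norms are unbounded in $N$, and (2) follows.

(3) Choose a function $a\in C_0^\infty(\{y\in\R^{n-1}:|y|<1\})$ with integral zero, a point $\zeta\ne0$ and $b\in(1,2]$ such that
$$\beta=\int_1^b\hat a(t\zeta)\,\frac{dt}t\ne0 .$$
For $0<\delta<1/2$ let $\Omega_\delta\,d\sigma$ be the image of $a(y)\,dy$ under $y\mapsto\theta=(\delta y,\sqrt{1-\delta^2|y|^2})$. The functions $\Omega_\delta$ are uniformly bounded multiples of $H^1$ atoms. Let $h$ be the characteristic function of $\bigcup_{\nu=1}^N[e^{10\nu},be^{10\nu}]$.

The change of variables $(x,z)\mapsto(x,z-2x_n)$ turns $T$ into convolution with the image $\mu$ of $h(t)a(y)\,dy\,dt/t$ under
$$(t,y)\mapsto\big(t\theta,\ 2t(1-\theta_n)-\log(1+t)\big).$$
Take $\xi_\nu=(\delta^{-1}e^{-10\nu}\zeta,0)$. Let $g$ be continuous, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. As $\delta\to0$,
$$U_\nu g(z)\to\int h(t)\hat a(te^{-10\nu}\zeta)g(z+\log(1+t))\,\frac{dt}t,$$
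and the limit equals $\beta$ when $|z+10\nu|\le1$. Lemma 5 with $c_\nu=1$ and Fatou's lemma give
$$\liminf_{\delta\to0}\|T\|_{p\to p}\ge cN^{1/p-1/2}.$$
Thus no estimate $\|T\|_{p\to p}\le C\|h\|_\infty\|\Omega\|_{H^1}$ holds. If $T$ were bounded for every pair $(h,\Omega)$, the uniform boundedness principle, applied first in $h$ and then in $\Omega$, would give such an estimate. This proves (3).
\end{proof}

\end{document}
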